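\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{thm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\tr}{tr}
\def\HH{\mathrm{H}}
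\def\lt{\otimes^{\mathbf L}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\X{{\mathcal X}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\PP{{\mathsf P}}

\begin{document}

\title[The number of totally $C$-reflexive modules]{The number of totally $C$-reflexive modules when $C$ is not dualizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semidualizing module, totally reflexive module, countable Cohen-Macaulay type, Brauer-Thrall}
\subjclass[2020]{13C14, 13C60, 13D09, 16G60}

\begin{abstract}
Let $C$ be a semidualizing module over a local ring $R$ with uncountable residue field.
Takahashi showed that if there are only countably many indecomposable totally $C$-reflexive modules, then their nonfree locus has dimension at most one.
We prove that this locus is empty, unless $R$ is Cohen-Macaulay and $C$ is its canonical module.
This follows from a theorem of Brauer-Thrall type valid over every infinite residue field $k$: if $C$ is not dualizing and some totally $C$-reflexive module is not free, then for infinitely many $n$ there are at least $|k|$ indecomposable totally $C$-reflexive modules minimally generated by $n$ elements.
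\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are commutative and noetherian.
We write $\fmod R$ for the category of finitely generated $R$-modules, and $\ind\X$ for the set of isomorphism classes of indecomposable modules in a full subcategory $\X$.

A module $C\in\fmod R$ is {\it semidualizing} if the natural morphism $R\to\RHom(C,C)$ is an isomorphism.
Put $M^\dagger=\Hom(M,C)$.
A module $M\in\fmod R$ is {\it totally $C$-reflexive} if $M\to M^{\dagger\dagger}$ is bijective and $\Ext^i(M\oplus M^\dagger,C)=0$ for all $i>0$.
These modules form a category $\G_C(R)$, which contains $R$ and $C$.
Its nonfree locus $W_C(R)$ is the set of primes $\p$ such that $M_\p$ is nonfree for some $M\in\G_C(R)$.
For $C=R$ one obtains the category $\G(R)$ of totally reflexive modules.
Over a local ring, $C$ is called {\it dualizing} if it has finite injective dimension.
This means that $R$ is Cohen-Macaulay with canonical module $C$, and then $\G_C(R)$ is the category $\CM(R)$ of maximal Cohen-Macaulay modules \cite[Theorem 3.3.10]{BH}.

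Extending a theorem of Huneke and Leuschke \cite{HL} on rings of countable Cohen-Macaulay type, Takahashi obtained the following result.

\begin{thm}[Takahashi]\label{tak}
Let $(R,\m,k)$ be a local ring such that $R$ is complete or $k$ is uncountable, and let $C$ be a semidualizing module.
If $\ind\G_C(R)$ is countable, then $\dim R/\p\le1$ for all $\p\in W_C(R)$.
\end{thm}

The main theorem of \cite{T07} proves this when $\p$ has positive grade or $R$ satisfies $(S_1)$.
These restrictions were removed in \cite[Theorem B]{T09}, which applies to every resolving subcategory.
A much stronger conclusion is known when $\ind\G_C(R)$ is finite.
It is due to Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST} for $C=R$, and to Mifune and Tanigawa \cite[Corollary 4.4]{MT} for arbitrary $C$:

\begin{thm}[Christensen-Piepmeyer-Striuli-Takahashi, Mifune-Tanigawa]\label{fin}
Let $C$ be a semidualizing module over a local ring $R$.
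If $\ind\G_C(R)$ is finite, then either every module in $\G_C(R)$ is free or $C$ is dualizing.
\end{thm}

Theorem \ref{tak} is vacuous for rings of dimension at most one and for isolated singularities.
Theorem \ref{fin} has no such limitation, but its proof rests on the existence of a $\G_C(R)$-approximation of the residue field, which countability does not provide.
For $C=R$, families of indecomposable modules have been constructed over special rings in \cite{CGT}, \cite{CJRSW} and \cite{Holm}.
In particular, \cite{CJRSW} proves an analogue of the second Brauer-Thrall conjecture for non-Gorenstein rings with $\m^3=0$ that have an exact zero divisor and an algebraically closed residue field.

We prove such an analogue for every semidualizing module that is not dualizing.
The ring need not be complete or Cohen-Macaulay, and it need not contain a field.
Here is the local part of our main theorem, Theorem \ref{main}:

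\begin{thm*}
Let $(R,\m,k)$ be a local ring with $k$ infinite, and let $C$ be a semidualizing module which is not dualizing.
Suppose that $\G_C(R)$ contains a nonfree module; this is automatic if $C\not\cong R$.
Then there are infinitely many integers $n$ for which $\G_C(R)$ contains at least $|k|$ pairwise nonisomorphic indecomposable modules minimally generated by $n$ elements.
\end{thm*}

Under the hypotheses of Theorem \ref{tak} we obtain the following.

\begin{cor*}
Let $(R,\m,k)$ be a local ring and $C$ a semidualizing module.
\begin{enumerate}
\item[{\rm(1)}]
Suppose that $k$ is uncountable.
Then $\ind\G_C(R)$ is countable if and only if either $W_C(R)=\emptyset$, or $R$ is Cohen-Macaulay of countable Cohen-Macaulay type and $C$ is its canonical module.
\item[{\rm(2)}]
Suppose that $R$ is complete and $\ind\G_C(R)$ is countable.
Then $R_\p$ is Cohen-Macaulay with canonical module $C_\p$ for every $\p\in W_C(R)\setminus\{\m\}$.
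\end{enumerate}
\end{cor*}

The cardinal $|k|$ in the theorem is best possible, and $\m$ cannot be included in (2); see Example \ref{sharp}.

To tell modules apart, we attach to each of them a pair of linear maps, and we show that the pair $(1,J)$ occurs as a direct summand for every square matrix $J$.
The principal case is $C\not\cong R$, in which the syzygy functor is not an equivalence on the stable category of $\G_C(R)$.
There the required modules are extensions by free modules, built from two independent elements of $\Ext^j(k,C)$.
For $C=R$ all such extensions split, and a separate argument completes the proof.

Section 2 contains the linear algebra.
The constructions and the main theorem are in Section 3.
Section 4 gives examples, including one which shows that the corollary has no literal analogue for arbitrary resolving subcategories.

\section{On pencils of linear maps}

In this section $(R,\m,k)$ is a local ring, and $\nu(M)$ denotes the minimal number of generators of $M\in\fmod R$.

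A {\it pencil} is a pair of linear maps $f_0,f_1:U\to U'$ between finite-dimensional $k$-vector spaces, that is, a representation of the Kronecker quiver.
The Krull-Schmidt theorem holds for pencils.
For an $m\times m$ matrix $J$ over $k$, let $\PP(J)$ be the pencil $1,J:k^m\to k^m$.
Morphisms $\PP(J)\to\PP(J')$ are the matrices intertwining $J$ and $J'$.
So if $J_m(t)$ denotes the Jordan block of size $m$ with eigenvalue $t\in k$, the pencils $\PP(J_m(t))$ are indecomposable and pairwise nonisomorphic.

\begin{lem}\label{split}
Let $f_0,f_1:U\to U'$ be a pencil.
Suppose that there are linear maps $\iota:k^m\to U$ and $\kappa:U'\to k^m$ with
$$
f_1\iota=f_0\iota J,\qquad \kappa f_1=J\kappa f_0,\qquad \kappa f_0\iota=1.
$$
Then $\PP(J)$ is a direct summand of this pencil.
\end{lem}

\begin{proof}
The pair $(\iota,f_0\iota)$ is a morphism from $\PP(J)$, the pair $(\kappa f_0,\kappa)$ is a morphism to $\PP(J)$, and their composite is the identity.
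\end{proof}

\begin{defn}\label{enc}
Let $\X$ be a full subcategory of $\fmod R$ closed under finite direct sums and direct summands.
We say that $\X$ {\it encodes matrices} if there are an integer $c$ and an additive functor $\K$, covariant or contravariant, from $\X$ to pencils with the following properties.
\begin{enumerate}
\item[(a)]
For each $Z\in\X$, one of the two spaces of $\K(Z)$ has dimension at most $\nu(Z)$.
\item[(b)]
For each $m\ge1$ and each $m\times m$ matrix $J$ over $k$, there is $E\in\X$ such that $\nu(E)\le cm$ and $\PP(J)$ is a direct summand of $\K(E)$.
\end{enumerate}
\end{defn}

This property produces many modules, even when the Krull-Schmidt theorem fails in $\X$.

\begin{lem}\label{count}
Suppose that $k$ is infinite and that $\X$ encodes matrices.
\begin{enumerate}
\item[{\rm(1)}]
For infinitely many $n$ there are at least $|k|$ classes $Z\in\ind\X$ with $\nu(Z)=n$.
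\item[{\rm(2)}]
Let $\mathsf S$ be a set of modules in $\X$ such that every module in $\X$ is a direct summand of a finite direct sum of members of $\mathsf S$.
Then $|\mathsf S|\ge|k|$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\ge1$.
A given pencil has $\PP(J_m(t))$ as a summand for only finitely many $t\in k$.
By (b) and the Krull-Schmidt theorem for pencils, each $\PP(J_m(t))$ is a summand of $\K(Z)$ for some $Z\in\mathsf S$.
This proves (2).
In the same way, $\PP(J_m(t))$ is a summand of $\K(Z_t)$ for some indecomposable $Z_t\in\X$ with $\nu(Z_t)\le cm$, and $\nu(Z_t)\ge m$ by (a).
The modules $Z_t$ fall into $|k|$ isomorphism classes, so $|k|$ of these classes have the same number of generators $n$, with $m\le n\le cm$.
As $m$ is arbitrary, (1) follows.
\end{proof}

The next lemma is needed only for $C=R$.

\begin{lem}\label{quad}
Suppose that $k$ is infinite.
Let $V$ be a subspace of a finite-dimensional $k$-vector space $T$, and let $\Theta_1,\dots,\Theta_b:V\times V\to T$ be bilinear maps.
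If $\dim V>b^2(b+1)^2+b$, then some $e\in V$ does not lie in the span $S(e)$ of $\Theta_1(e,e),\dots,\Theta_b(e,e)$.
\end{lem}

\begin{proof}
Assume that $e\in S(e)$ for all $e\in V$.
For a nonzero subspace $V_1\subseteq V$ put $\rho(V_1)=\max\{\dim S(e)\mid e\in V_1\}$, so that $1\le\rho(V_1)\le b$.
We show that if $\dim V_1>b$, then $V_1$ has a subspace $V_2$ of codimension at most $b(b+1)^2$ with $\dim S(e)<\rho(V_1)$ for all $e\in V_2$.
Applying this $b$ times, starting from $V$, gives a contradiction.

Put $\rho=\rho(V_1)$ and $\Theta_i'(e,v)=\Theta_i(e,v)+\Theta_i(v,e)$.
Choose independent vectors $v_0,\dots,v_b\in V_1$ and a linear map $\ell:T\to k^{b+1}$ sending them to a basis.
Set
$$
V_2=\{\,e\in V_1\mid \ell(\Theta_i'(e,v_l))=0\text{ for all }i,l\,\}.
$$
Suppose that $e\in V_2$ has $\dim S(e)=\rho$.
After renumbering, the vectors $\theta_i=\Theta_i(e,e)$ with $i\le\rho$ form a basis of $S(e)$; write $e=\sum_{i\le\rho}c_i\theta_i$.
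For $v\in V_1$ and $e_t=e+tv$ we have
$$
e_t\wedge\Theta_1(e_t,e_t)\wedge\dots\wedge\Theta_\rho(e_t,e_t)=0\qquad\text{for all }t\in k,
$$
since all the factors lie in $S(e_t)$.
Hence the coefficient of $t$ in this polynomial vanishes:
$$
\Bigl(v-\sum_{i\le\rho}c_i\Theta'_i(e,v)\Bigr)\wedge\theta_1\wedge\dots\wedge\theta_\rho=0.
$$
Taking $v=v_l$, we get $\ell(v_l)\in\ell(S(e))$ for $0\le l\le b$.
This is impossible because $\dim S(e)\le b$.
\end{proof}

\section{Main theorem}

Until Theorem \ref{main}, $(R,\m,k)$ is a local ring and $C$ is a semidualizing module.
A full subcategory of $\fmod R$ is {\it resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies.
The category $\G_C(R)$ is resolving \cite[Theorem 2.1]{ATY}, and it is closed under $(-)^\dagger$.
We write $\Omega^iM$ and $\beta_i(M)$ for the minimal syzygies and the Betti numbers of $M$, and put $\mu^j(C)=\dim_k\Ext^j(k,C)$.

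We work in the derived category of all $R$-modules and denote its morphism groups by $[X,Y]$.
Complexes are indexed homologically, with $X[1]_i=X_{i-1}$.
For a complex $G$, the subcomplex $G_{\le n}$ and the quotient complex $G_{\ge n}$ consist of the terms in the indicated degrees.
Let $F$ be the minimal free resolution of $k$, and let $I$ be the injective hull of $k$, with $\Soc I=k$.
Put $(-)^*=\Hom(-,R)$ and $(-)^\vee=\Hom(-,I)$.
A complex of $k$-vector spaces is isomorphic to its homology, so every linear map between the homologies of two such complexes is induced by a morphism.
This applies to $k\lt X$ and $\RHom(k,X)$.

We start with three homological lemmas.

\begin{lem}\label{syz}
Let $\X$ be a resolving subcategory, $G$ the minimal free resolution of $X\in\X$, and $P$ a complex of finitely generated free modules concentrated in degrees $0,\dots,n$.
Then $(G\otimes P)_{\ge n}[-n]$ is a free resolution of a module in $\X$, which we denote by $\Omega^n(X\otimes P)$.
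For every module $L$ there is a natural isomorphism $\Ext^1(\Omega^n(X\otimes P),L)\cong[X\otimes P,L[n+1]]$.
\end{lem}

\begin{proof}
The subcomplexes $P_{\le l}$ induce a finite filtration of $(G\otimes P)_{\ge n}[-n]$ whose factors are free resolutions of the modules $\Omega^{n-l}X\otimes P_l$.
This proves the first assertion.
Both sides of the isomorphism are $\HH_{-n-1}(\Hom(G\otimes P,L))$.
\end{proof}

\begin{lem}\label{bass}
Suppose that $C$ is not dualizing, and let $j\ge\dim R$.
Then at least one of $\mu^j(C),\dots,\mu^{j+3}(C)$ is greater than one.
\end{lem}

\begin{proof}
We may assume that $R$ is complete.
Let $D$ be a dualizing complex with $\RHom(k,D)\cong k$, and let $G$ be the minimal free resolution of $B=\RHom(C,D)$.
By duality, $\RHom(B,B)\cong R$, the rank of $G_i$ is $\mu^i(C)$, and $\HH_i(G)=0$ for $i>\dim R$.
If $G_i=0$ for some $i\ge\dim R$, then $G_{\ge i}$ is exact and minimal, hence zero, and $C$ is dualizing.
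So if the assertion fails, then $G_{j+3}\to\dots\to G_j$ is an exact sequence
$$
R\xrightarrow{c}R\xrightarrow{b}R\xrightarrow{a}R\qquad(a,b,c\in\m).
$$
As in \cite[Remark (2.1)]{CJRSW}, from $a\in\Ann b=(c)$ we get $(b)\subseteq\Ann c\subseteq\Ann a=(b)$.
Thus $L=R/(b)$ has a free resolution whose maps are alternately $b$ and $c$.
It follows that $\Ext^i(L,R)=0$ and $\Ext^{2i}(L,L)\cong R/(b,c)\ne0$ for $i>0$.
The exact triangle $G_{\le j}\to B\to L[j+1]\to G_{\le j}[1]$ now gives $\Ext^i(B,B)\cong\Ext^i(L,L)$ for $i\gg0$.
This contradicts $\RHom(B,B)\cong R$.
\end{proof}

For a perfect complex $N$ the next lemma goes back to Martsinkovsky \cite{Ma}; a related statement is \cite[Lemma 2.3]{MT}.

\begin{lem}\label{fact}
Let $M\in\fmod R$ have infinite projective dimension, and let $N$ be a complex with $\Tor_i(M,N)=0$ for $i\gg0$.
Then every morphism $k[a]\to k[b]$ that factors through $N$ is zero.
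\end{lem}

\begin{proof}
After shifting, suppose that a nonzero $\zeta:k\to k[n]$ factors through $N$.
The composite of $\zeta$ with the augmentation $F_{\le n}\to k$ is nonzero.
Hence the morphism $\Hom(F_{\le n},k)\to\Hom(F_{\le n},k[n])$ induced by $\zeta$ is nonzero on $\HH_0$.
Its source and target are complexes of vector spaces, and it factors through $F_{\le n}^*\otimes N$.
So $k$ is a direct summand of $F_{\le n}^*\otimes N$.
This forces $\Tor_i(M,k)=0$ for $i\gg0$, a contradiction.
\end{proof}

\begin{nota}\label{setup}
Let $j$ be an integer with $\mu^j(C)\ge2$.
Put $Q=F_{\le j}$ and let $\pi:Q\to k$ be the augmentation, so that $[Q,k]=k\pi$.
Set
$$
A=[Q,C[j]]=\Coker\bigl(\Hom(F_{j-1},C)\to\Hom(F_j,C)\bigr).
$$
Composition with $\pi$ embeds $\Ext^j(k,C)$ in $\Soc A$, and we treat this as an inclusion.
Choose independent elements $s_0,s_1\in\Ext^j(k,C)$ and homomorphisms $\lambda_0,\lambda_1:A\to I$ with $\lambda_a(s_b)=\delta_{ab}\in k$.
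Given an $m\times m$ matrix $J$ over $k$, lift it to $R$ and put
$$
\lambda_J=\lambda_0+J\lambda_1:A^m\to I^m,
$$
where $\lambda_0$ and $\lambda_1$ act on each coordinate.
For $v\in k^m$ write $vs_a=(v_1s_a,\dots,v_ms_a)\in A^m$.
Then $\lambda_J(vs_0)=v$ and $\lambda_J(vs_1)=Jv$.
\end{nota}

The following proposition is the central step.

\begin{prop}\label{nonfree}
Suppose that $C$ is neither free nor dualizing.
Then every resolving subcategory $\X$ containing $(\Omega^2C)^\dagger$ encodes matrices.
\end{prop}

\begin{proof}
The module $C$ has infinite projective dimension, since a module of finite projective dimension $p>0$ has nonzero $\Ext^p$ with itself.
By Lemma \ref{bass} we can fix $j$ as in Notation \ref{setup}.
For $Z\in\X$, let $\K(Z)$ be the pencil
$$
f_0,f_1:Z/\m Z\to\Soc(Z\otimes A),\qquad f_a(z)=z\otimes s_a.
$$
It satisfies condition (a) of Definition \ref{enc}.
Put $X=(\Omega^2C)^\dagger$.

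\setcounter{claim}{0}
\begin{claim}\label{c1}
There is a homomorphism $\psi:X\to k$ with $\Tor_1(\psi,C)\ne0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $d:P_1\to P_0$ be a minimal free presentation of $C$.
Since $\Ext^1(C,C)=\Ext^2(C,C)=0$, the module $X$ is the cokernel of $d^*\otimes C:P_0^*\otimes C\to P_1^*\otimes C$.
In particular $X/\m X=P_1^*\otimes C/\m C$.
Take a basis $\{e_i\}$ of $P_1\ne0$ and an element $c\in C\setminus\m C$, and let $x_i\in X$ be the class of $e_i^*\otimes c$.
Choose $\psi$ with $\psi(x_1)=1$.
The element $(d\otimes1)(\sum e_i\otimes e_i^*)$ lies in $P_0\otimes d^*(P_0^*)$, so $\sum e_i\otimes x_i\in P_1\otimes X$ is a cycle.
Its image in $P_1\otimes k=\Tor_1(C,k)$ is nonzero.
\end{proof}

By Claim \ref{c1} there are morphisms $w:R[1]\to X\lt C$ and $h:k\lt C\to k[1]$ with $h\circ(\psi\lt C)\circ w\ne0$.

Let $J$ be an $m\times m$ matrix over $k$.
Let $\Sigma:k^m\to C^m[j]$ be the morphism with matrix $s_1\cdot1-s_0\cdot J$, and put
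$$
W=\{\,vs_1-(Jv)s_0\mid v\in k^m\,\}\subseteq A^m.
$$
Since $R\cong\RHom(C,C)$, the map $[Z,R[i]]\to[Z\lt C,C[i]]$ is bijective for all $Z$ and $i$.
So there is a morphism
$$
y:k^m\to R^m[j+1]\quad\text{with}\quad y\lt C=\Sigma[1]\circ h^m.
$$
Put $\eta=y\circ(\psi\otimes\pi)^m:(X\otimes Q)^m\to R^m[j+1]$.
By Lemma \ref{syz}, $\eta$ corresponds to an exact sequence
$$
0\to R^m\to E\to\Omega^j(X\otimes Q)^m\to0.
$$
Here $E\in\X$ and $\nu(E)\le m\bigl(1+\nu(\Omega^j(X\otimes Q))\bigr)$.
A homomorphism $\alpha:R^m\to L$ of modules extends to $E$ if and only if $\alpha[j+1]\circ\eta=0$.
We shall show that $\PP(J)$ is a summand of $\K(E)$.

Put $N=\Hom(Q,C[j])^\vee$.
This is a complex of finite direct sums of copies of $C^\vee$, concentrated in degrees $-j,\dots,0$, and $\HH_0(N)=A^\vee$.
For a complex $Z$ set $\Phi(Z)=[Q[1],Z\lt C]$, so that $\Phi(R[j+1])=A$.
Adjunction and the injectivity of $I$ give a natural isomorphism $[Z,N[j+1]]\cong\Phi(Z)^\vee$.
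Therefore, for $\zeta:Z\to R^m[j+1]$ and $\alpha\in[R^m,N^l]=\Hom(A^m,I^l)$,
\begin{equation}\label{dual}
\alpha[j+1]\circ\zeta=0\iff\alpha\text{ vanishes on the image of }\Phi(\zeta).
\end{equation}

\begin{claim}\label{c2}
Both $\Phi(y)$ and $\Phi(\eta)$ have image $W$.
Moreover, $W$ is contained in the kernel of $A^m\to E\otimes A$.
\end{claim}

\begin{proof}[Proof of Claim]
The map $\Phi(y)$ is the composite of the map $\Phi(k^m)\to[Q[1],k^m[1]]=k^m\pi$ induced by $h$ and the map $k^m\pi\to A^m$ induced by $\Sigma$.
The latter has image $W$.
So the images of $\Phi(y)$ and $\Phi(\eta)$ lie in $W$.
Consider the element $w\otimes Q$ of $\Phi(X\otimes Q)$.
Its image in $[Q[1],k[1]]$ restricts on $Q_0[1]=R[1]$ to $h\circ(\psi\lt C)\circ w\ne0$.
Hence $\Phi(X\otimes Q)\to k\pi$ is surjective, and both images equal $W$.

A homomorphism $E\otimes A\to I$ amounts to a homomorphism $E\to A^\vee=\HH_0(N)$.
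Its restriction $\alpha$ to $R^m$ satisfies $\alpha[j+1]\circ\eta=0$, so it vanishes on $W$ by \eqref{dual}.
As $I$ is a cogenerator, the last assertion follows.
\end{proof}

Let $L$ be the kernel of the surjection
$$
\varepsilon:\HH_0(N^m)=\Hom(A,I^m)\to k^m,\qquad\varepsilon(\alpha)=\alpha(s_1)-J\alpha(s_0).
$$
The map $R^m\to\Hom(A,I^m)$ adjoint to $\lambda_J$ takes its values in $L$.
Denote it by $\lambda':R^m\to L$.

\begin{claim}\label{c3}
The map $\lambda'$ extends to a homomorphism $E\to L$.
\end{claim}

\begin{proof}[Proof of Claim]
The restriction $\Hom(F,C[j])\to\Hom(Q,C[j])$ is bijective on $\HH_i$ for $i>0$, and on $\HH_0$ it is the inclusion $\Ext^j(k,C)\subseteq A$.
Dualizing, we get a morphism from $N^m$ to a complex of vector spaces.
It is bijective on $\HH_i$ for $i<0$, and $\varepsilon$ factors through the map that it induces on $\HH_0$.
Hence there are a finite direct sum $K$ of shifts of $k$ and a morphism $N^m\to K$ which induces $\varepsilon$ on $\HH_0$ and is bijective on all other homology modules.
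This gives the lower of the two exact triangles
$$
\begin{array}{ccccccc}
N'&\longrightarrow&R^m&\xrightarrow{\ \lambda_J\ }&N^m&\longrightarrow&N'[1]\\
\downarrow&&\phantom{\scriptstyle\lambda'}\downarrow{\scriptstyle\lambda'}&&\|&&\downarrow\\
K[-1]&\longrightarrow&L&\longrightarrow&N^m&\longrightarrow&K.
\end{array}
$$
The upper one defines $N'$, and the middle square has been completed to a morphism of triangles.

Since $\lambda_J(W)=0$, Claim \ref{c2} and \eqref{dual} give $\lambda_J[j+1]\circ y=0$.
So $y$ factors through $N'[j+1]$, and $\lambda'[j+1]\circ y$ is a composite
$$
k^m\to N'[j+1]\to K[j]\to L[j+1].
$$
We have $\Tor_i(C,C^\vee)\cong\Ext^i(C,C)^\vee=0$ for $i>0$, whence $\Tor_i(C,N')=0$ for $i\gg0$.
By Lemma \ref{fact} the morphism $k^m\to K[j]$ above is zero.
Thus $\lambda'[j+1]\circ y=0$, and so $\lambda'[j+1]\circ\eta=0$.
\end{proof}

The extension in Claim \ref{c3} is adjoint to a map $E\otimes A\to I^m$.
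Let $\kappa:\Soc(E\otimes A)\to k^m$ be its restriction, and let $\iota:k^m\to E/\m E$ be induced by $R^m\to E$.
Then $f_1\iota=f_0\iota J$ by Claim \ref{c2}.
We have $\kappa f_1=J\kappa f_0$ by the definition of $L$, and $\kappa f_0\iota=1$ because $\lambda_J(vs_0)=v$.
Lemma \ref{split} finishes the proof.
\end{proof}

\begin{rem}
If $\mu^j(C)\ge3$ for some $j$, the same proof handles pairs of matrices $J_1,J_2$.
One takes three elements $s_0,s_1,s_2$, lets $\Sigma:k^{2m}\to C^m[j]$ have the blocks $s_a\cdot1-s_0\cdot J_a$, uses $\lambda_0+J_1\lambda_1+J_2\lambda_2$, and defines $L$ by the equations $\alpha(s_a)=J_a\alpha(s_0)$ for $a=1,2$.
This realizes $(1,J_1,J_2)$ as a summand of the triple $(f_0,f_1,f_2)$ attached to a module $E\in\X$, with $\nu(E)$ bounded linearly in $m$.
In this sense $\X$ contains the wild problem of classifying pairs of matrices up to simultaneous conjugation.
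\end{rem}

We turn to $C=R$, and distinguish two cases according to the growth of Betti numbers.
In the first we use the singularity category, that is, the quotient of the bounded derived category of $\fmod R$ by the perfect complexes.
Its morphism groups are denoted by $\{X,Y\}$.

Recall that a complex $G$ of finitely generated free modules is {\it totally acyclic} if $G$ and $G^*$ are exact.
The totally reflexive modules are the modules $Z=\Coker(G_1\to G_0)$ for such $G$, and $G$ can be chosen minimal if $Z$ has no nonzero free summand.
As in Buchweitz's description of Tate cohomology \cite{Bu}, there is an isomorphism
$$
\{Z,K\}\cong\HH_0(\Hom(G,K)),
$$
natural in $K$ in the bounded derived category.
Indeed, the right side is the direct limit of the groups $[G_{\ge-n},K]$.
This limit vanishes when $K$ is perfect, so the morphisms $G_{\ge-n}\to Z$ are cofinal among the morphisms to $Z$ with perfect cone.
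In particular, for $Z'\in\fmod R$ we have $\{Z,Z'[1]\}=\Ext^1(Z,Z')$, and $\Hom(Z,Z')\to\{Z,Z'\}$ is surjective.

\begin{prop}\label{unbdd}
Suppose that $R$ is not Gorenstein and $k$ is infinite.
Let $\X\subseteq\G(R)$ be a resolving subcategory containing a module $M$ with unbounded Betti numbers.
Then $\X$ encodes matrices.
\end{prop}

\begin{proof}
We may assume that $M$ has no nonzero free summand.
Put
$$
\beta=\max\{\beta_2(M),\dots,\beta_5(M)\},\qquad r=\dim_k\Soc\Ext^1(M,M),\qquad b=6\beta.
$$
Choose $n\ge\dim R+3$ with $\beta_n(M)>2\beta r+b^2(b+1)^2+b$.
By Lemma \ref{bass} there is $j$ with $n-3\le j\le n$ and $\mu^j(R)\ge2$.
We use Notation \ref{setup} for this $j$ and $C=R$.

Let $G$ be a minimal totally acyclic complex such that $G_{\ge-n}[n]$ resolves $M$, and put $L=\Omega^{n+1}M$.
Then $(G^*)_{\ge0}$ is the minimal free resolution of $L^*$, so $V=\Hom(L^*,k)$ has dimension $\beta_n(M)$.
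The complex $G\otimes Q$ is totally acyclic.
Set
$$
X=\Coker\bigl((G\otimes Q)_1\to(G\otimes Q)_0\bigr)=\Omega^j(\Omega^{n-j}M\otimes Q)\in\X,\qquad Y=L[j].
$$
In the singularity category $Y[-1]\cong\Omega^{n+2-j}M$, which is a shift of $M$.
Hence $U=\{Y[-1],k\}$ has dimension at most $\beta$, and $\{Y[-1],Y\}\cong\Ext^1(M,M)$.

For $e\in V$ let $\tilde e:L^*\lt k\to L^*\otimes k\to k$ be the induced morphism.
For $a=0,1$ let
$$
\sigma_a(e):k\to\RHom(L^*,R[j])=Y
$$
be adjoint to $s_a\tilde e$.
This is linear in $e$.
For $f\in\Hom(L,L)$ we have $f[j]\circ\sigma_a(e)=\sigma_a(ef^*)$, and every element of $\{Y,Y\}$ has the form $f[j]$.
The map in the next claim is modelled on the trace in Auslander-Reiten duality.

\setcounter{claim}{0}
\begin{claim}\label{d1}
There are a homomorphism $\tr:\{X,Y\}\to A$ and a bilinear form $\langle\ ,\ \rangle:\{X,k\}\times V\to k$ such that
$$
\tr(\sigma_a(e)\phi)=\langle\phi,e\rangle s_a\qquad(\phi\in\{X,k\},\ e\in V,\ a=0,1),
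$$
and $\langle-,e\rangle\ne0$ whenever $e\ne0$.
\end{claim}

\begin{proof}[Proof of Claim]
The projection $G^*\to(G^*)_{\ge0}$ induces a map
$$
\tau_K:\{X,K\}\cong\HH_0(\Hom(G\otimes Q,K))\cong[Q,G^*\otimes K]\to[Q,L^*\lt K],
$$
natural in $K$ in the bounded derived category.
Let $\tr$ be $\tau_Y$ followed by the map induced by the evaluation $L^*\lt Y\to R[j]$.
Define the form by $\tilde e\circ\tau_k(\phi)=\langle\phi,e\rangle\pi$.
Naturality gives $\tr(\sigma_a(e)\phi)=s_a\circ\tilde e\circ\tau_k(\phi)$, which is the formula.
The complex $G^*\otimes k$ has zero differential.
So for $e\ne0$ the composite $G^*\otimes k\to L^*\otimes k\to k$ is a split epimorphism, and $\langle-,e\rangle\ne0$.
\end{proof}

Thus we may regard $V$ as a subspace of $T=\Hom_k(\{X,k\},k)$.
Put
$$
V'=\{\,e\in V\mid\sigma_0(e)u=\sigma_1(e)u=0\text{ for all }u\in U\,\}.
$$
These composites lie in $\Soc\{Y[-1],Y\}$, so $V'$ has codimension at most $2\beta r$ in $V$.
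Viewing $V'$ as an $R$-module and each $e\in V'$ as a map $k\to V'$, we have a morphism $\sigma:V'\to Y^2$ with $\sigma e=(\sigma_0(e),\sigma_1(e))$.
Complete it to an exact triangle in the singularity category:
\begin{equation}\label{tri1}
N[-1]\xrightarrow{\delta}V'\xrightarrow{\sigma}Y^2\xrightarrow{q}N.
\end{equation}
Define $\Lambda:\{X,Y^2\}\to I^3$ by
$$
\Lambda(\theta_0,\theta_1)=(\lambda_1\tr\theta_0,\ \ \lambda_0\tr\theta_1,\ \ \lambda_0\tr\theta_0-\lambda_1\tr\theta_1).
$$
By Claim \ref{d1} it vanishes on $\sigma\circ\{X,V'\}$.
As $I$ is injective, there is $\Lambda':\{X,N\}\to I^3$ with $\Lambda'(q\theta)=\Lambda(\theta)$ for all $\theta$.

\begin{claim}\label{d2}
There are $e\in V'$ and $\phi\in\{X,k\}$ with $\langle\phi,e\rangle=1$ and the following property.
For each $u\in U$ there is $g\in\{Y,N\}$ such that $\delta\circ g[-1]=eu$ and $\Lambda'(g\sigma_a(e)\phi)=0$ for $a=0,1$.
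\end{claim}

\begin{proof}[Proof of Claim]
By the definition of $V'$, the map $\{Y,N\}\to\{Y[-1],V'\}=V'\otimes_kU$ sending $g$ to $\delta\circ g[-1]$ is surjective.
Choose a $k$-linear section $\gamma:V'\otimes_kU\to\{Y,N\}/\m\{Y,N\}$.
Since $\m$ kills $\sigma_a(e')$, the expression
$$
\Lambda'\bigl(\gamma(e\otimes u)\,\sigma_a(e')\,\phi\bigr)\in k^3
$$
is well defined, and it is $k$-linear in each of $e,u,e',\phi$.
Let $u$ run through a basis of $U$, let $a=0,1$, and take the three coordinates.
We obtain at most $b$ bilinear maps $\Theta_i:V'\times V'\to T$.
By Lemma \ref{quad}, some $e\in V'$ is outside the span of the $\Theta_i(e,e)$.
Take $\phi$ with $\langle\phi,e\rangle=1$ on which all $\Theta_i(e,e)$ vanish, and let $g$ be any representative of $\gamma(e\otimes u)$.
\end{proof}

Fix such $e$ and $\phi$, and put $y_a=\sigma_a(e)$.
For $Z\in\X$, let $\K(Z)$ be the pencil
$$
f_0,f_1:\{Z,k\}\to\Soc\{Z,Y\},\qquad f_a(\phi')=y_a\phi'.
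$$
It satisfies condition (a) of Definition \ref{enc}.

Let $J$ be an $m\times m$ matrix, and let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $k^m$.
For $v\in k^m$ put $\phi_v=(v_1\phi,\dots,v_m\phi):X^m\to k$.
Let $\xi:X^m\to Y^m$ have the components $\xi_l=y_1\phi_{\epsilon_l}-y_0\phi_{J\epsilon_l}$.
It is the class of an extension $E$ of $X^m$ by $(\Omega^{n+2-j}M)^m$.
So $E\in\X$, we have $\nu(E)\le m(\nu(X)+\beta)$, and there is an exact triangle
\begin{equation}\label{tri2}
Y^m[-1]\xrightarrow{i}E\xrightarrow{p}X^m\xrightarrow{\xi}Y^m.
\end{equation}
Put $\iota(v)=\phi_vp$.
From $\xi p=0$ we get $f_1\iota=f_0\iota J$.

Applying $\tr$ to each component gives a map $\tr:\{X^m,Y\}\to A^m$.
For $f\in\Hom(L,L)$, Claim \ref{d1} shows that
$$
\tr(f[j]\circ\xi_l)=\langle\phi,ef^*\rangle\bigl(\epsilon_ls_1-(J\epsilon_l)s_0\bigr),
$$
and this is killed by $\lambda_J$.
The elements $f[j]\circ\xi_l$ generate the kernel of $\{X^m,Y\}\to\{E,Y\}$.
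Hence there is $\kappa:\{E,Y\}\to I^m$ with $\kappa(\theta p)=\lambda_J\tr\theta$ for all $\theta\in\{X^m,Y\}$.
It maps the socle to $k^m$, and $\kappa f_0\iota=1$.

It remains to check that $\kappa f_1=J\kappa f_0$.
Let $\phi'\in\{E,k\}$.
Applying Claim \ref{d2} to the $m$ components of $\phi'i$, we get $g=(g_1,\dots,g_m):Y^m\to N$ with $\delta\circ g[-1]=e\phi'i$ and $\Lambda'(g_ly_a\phi)=0$ for all $l$ and $a$.
The pair $(g[-1],e\phi')$ extends to a morphism from \eqref{tri2} to \eqref{tri1}.
Thus there is $\theta=(\theta_0,\theta_1):X^m\to Y^2$ with
$$
\theta_ap=y_a\phi'\quad(a=0,1),\qquad q\theta=g\xi.
$$
Each component $X\to N$ of $g\xi$ is a linear combination of the $g_ly_a\phi$.
So $\Lambda$ vanishes on each component $X\to Y^2$ of $\theta$.
In other words, $\lambda_1\tr\theta_0=\lambda_0\tr\theta_1=0$ and $\lambda_0\tr\theta_0=\lambda_1\tr\theta_1$ in $I^m$.
Therefore
$$
\kappa(y_1\phi')=J\lambda_1\tr\theta_1=J\lambda_0\tr\theta_0=J\kappa(y_0\phi').
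$$
By Lemma \ref{split}, $\PP(J)$ is a summand of $\K(E)$.
\end{proof}

For bounded Betti numbers we use the following facts about $F$.
By the theorem of Gulliksen and Schoeller, $F$ is a graded-commutative DG $R$-algebra, obtained by adjoining exterior and divided power variables \cite[Theorem 6.3.5]{Av}.
For each variable $x$ of degree $n$ there is an $R$-linear chain derivation $\vartheta_x$ of $F$ of degree $-n$, which sends $x$ to $1$ and the other variables of degree $n$ to $0$ \cite[Lemma 6.3.3]{Av}.
Finally, by a theorem of Avramov, the number $\varepsilon_n$ of variables of degree $n$ is an unbounded function of $n$ unless $R$ is a complete intersection \cite[Theorems 7.1.3 and 8.2.3]{Av}.

\begin{prop}\label{bdd}
Suppose that $R$ is not a complete intersection.
Let $\X$ be a resolving subcategory containing a module $M$ of infinite projective dimension with bounded Betti numbers.
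Then $\X$ encodes matrices.
\end{prop}

\begin{proof}
For a complex $Z$ write $T_i(Z)=\HH_i(Z\otimes F)=\Tor_i(Z,k)$.
A chain derivation of $F$ acts on $T_*(Z)$, naturally in $Z$.
Let $b$ bound the Betti numbers of $M$, and choose $n$ with $\varepsilon_n\ge2b^2+2$.
Consider the $R$-linear combinations of the $\vartheta_x$ of degree $-n$.
Vanishing on $T_{2n}(M)$ and on $T_n(M)$ imposes at most $2b^2$ linear conditions on their coefficients modulo $\m$.
So there are two such combinations $\vartheta_0,\vartheta_1$, independent modulo $\m$, which vanish on both spaces.
Let $\K(Z)$ be the pencil $\vartheta_0,\vartheta_1:T_n(Z)\to T_0(Z)$.
It satisfies condition (a) of Definition \ref{enc}.

The maps $\vartheta_0,\vartheta_1:T_n(k)\to T_0(k)=k$ are linearly independent.
By naturality the same holds for $T_n(F)\to T_0(F)$, and $T_*(F)=F\otimes k$.
Given an $m\times m$ matrix $J$, we can therefore choose $x_1,\dots,x_m\in F_n^m$ whose classes in $T_n(F^m)$ are sent by $\vartheta_0$ to the standard basis of $T_0(F^m)=k^m$, and by $\vartheta_1$ to the columns of $J$.
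They are part of a basis of $F^m_n$.
Let $P$ be the subcomplex of $F^m$ spanned by $F^m_{\le n-1}$ and the $x_l$.
Then $\K(P)\cong\PP(J)$.

Let $G$ be the minimal free resolution of $M$ and put $E=\Omega^n(M\otimes P)$.
By Lemma \ref{syz} we have $E\in\X$, and $\nu(E)\le bm(1+\sum_{i<n}\beta_i(k))$.
Since $G\otimes P$ is minimal, its projection onto $(G\otimes P)_{\ge n}$ is bijective on $T_i$ for $i\ge n$.
So $\K(E)$ is isomorphic to the pencil $\vartheta_0,\vartheta_1:T_{2n}(G\otimes P)\to T_n(G\otimes P)$.
The multiplication of $F$ induces the K\"unneth isomorphism $T_*(M)\otimes_kT_*(P)\cong T_*(G\otimes P)$, on which derivations act by the Leibniz rule.
Our pencil thus becomes
$$
\vartheta_0,\vartheta_1:\bigoplus_{l=0}^nT_{2n-l}(M)\otimes T_l(P)\longrightarrow\bigoplus_{l=0}^nT_{n-l}(M)\otimes T_l(P).
$$
Both maps vanish on the summand with $l=0$.
For $0<l<n$ they send the $l$th summand to the $l$th summand.
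On $T_n(M)\otimes T_n(P)$ the map $\vartheta_a$ equals $(-1)^n\,1\otimes\vartheta_a$, with values in $T_n(M)\otimes T_0(P)$.
Hence $T_n(M)\otimes\K(P)$ is a summand of $\K(E)$.
As $T_n(M)\ne0$, so is $\PP(J)$.
\end{proof}

The three propositions together give the main theorem.

\begin{thm}\label{main}
Let $R$ be a ring and $C$ a semidualizing $R$-module.
\begin{enumerate}
\item[{\rm(1)}]
Suppose that $(R,\m,k)$ is local with $k$ infinite, that $C$ is not dualizing, and that $\G_C(R)$ contains a nonfree module.
Then for infinitely many $n$ there are at least $|k|$ classes $Z\in\ind\G_C(R)$ with $\nu(Z)=n$.
\item[{\rm(2)}]
Let $\p\in W_C(R)$ have infinite residue field $k(\p)$.
If the $R_\p$-module $C_\p$ is not dualizing, then $|\ind\G_C(R)|\ge|k(\p)|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be local with infinite residue field, and let $C$ be not dualizing.
Let $\X\subseteq\G_C(R)$ be a resolving subcategory which is closed under $(-)^\dagger$ and contains a nonfree module $M$.
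Then $\X$ encodes matrices.
Indeed, $\X$ contains $C=R^\dagger$ and hence $(\Omega^2C)^\dagger$, so Proposition \ref{nonfree} applies if $C\not\cong R$.
If $C\cong R$, then $R$ is not Gorenstein, and $M$ has infinite projective dimension because $\Ext^i(M,R)=0$ for $i>0$.
So Proposition \ref{unbdd} or Proposition \ref{bdd} applies.
Taking $\X=\G_C(R)$, we obtain (1) from Lemma \ref{count}(1).

For (2), let $\X$ consist of the direct summands of the modules $Z_\p$ with $Z\in\G_C(R)$.
It is a subcategory of $\G_{C_\p}(R_\p)$ that contains $R_\p$ and a nonfree module, and it is closed under syzygies and under $\Hom_{R_\p}(-,C_\p)$.
It is also closed under extensions.
For this, add split sequences to reduce to a class in $\Ext^1_R(Z,Z')_\p$ with $Z,Z'\in\G_C(R)$; a unit multiple of that class is defined over $R$.
By the first paragraph, $\X$ encodes matrices over $k(\p)$.
Now apply Lemma \ref{count}(2) to $\mathsf S=\{Z_\p\mid Z\in\ind\G_C(R)\}$.
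\end{proof}

We can now prove the corollary stated in the introduction.

\begin{cor}\label{ctbl}
Let $(R,\m,k)$ be a local ring and $C$ a semidualizing module.
\begin{enumerate}
\item[{\rm(1)}]
If $k$ is uncountable, then $\ind\G_C(R)$ is countable if and only if either $W_C(R)=\emptyset$, or $C$ is dualizing and $\ind\CM(R)$ is countable.
\item[{\rm(2)}]
If $R$ is complete and $\ind\G_C(R)$ is countable, then $C_\p$ is dualizing for all $\p\in W_C(R)\setminus\{\m\}$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $W_C(R)$ is empty exactly when all modules in $\G_C(R)$ are free, and $\G_C(R)=\CM(R)$ when $C$ is dualizing.
So (1) follows from Theorem \ref{main}(1).
In (2), take $x\in\m\setminus\p$.
The sums $\sum_{i\ge0}a_ix^i$ with $a_i\in\{0,1\}$ are pairwise distinct in $R/\p$, so $k(\p)$ is uncountable.
Hence Theorem \ref{main}(2) applies.
\end{proof}

\begin{cor}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring.
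Suppose either that $k$ is uncountable and $\ind\CM(R)$ is countable, or that $k$ is infinite and $\nu$ is bounded on $\ind\CM(R)$.
Then every semidualizing $R$-module is free or dualizing.
\end{cor}

\begin{proof}
A nonzero totally $C$-reflexive module has the same depth as $R$; see \cite{ATY}.
So $\G_C(R)\subseteq\CM(R)$, and the assertion follows from Theorem \ref{main}(1).
\end{proof}

\section{Examples}

The first example gives rings to which Theorem \ref{main} applies while Theorem \ref{tak} says nothing.
The other two mark the limits of our results.

\begin{ex}
Let $B\to R$ be a finite flat homomorphism of local rings with the same infinite residue field $k$.
Suppose that neither $B$ nor the closed fiber $R\otimes_Bk$ is Gorenstein, and put $C=\Hom_B(R,B)$.
By adjunction, $\RHom_R(C,C)\cong R$ and $\RHom_R(k,C)\cong\RHom_B(k,B)$.
So $C$ is semidualizing and not dualizing.
It is not free, since $C\otimes_Bk$ is the canonical module of the closed fiber.
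Hence Theorem \ref{main}(1) applies.

For instance, the ring $S=k[[u^3,u^2v,uv^2,v^3]]$ is free over $k[[a,b]]$, where $a=u^3$ and $b=v^3$, with closed fiber $k[x,y]/(x,y)^2$.
Take $B=k[[a,b]]/(a^2,ab)$ and $R=S/(a^2,ab)S$.
This ring has dimension one and depth zero.
\end{ex}

\begin{ex}\label{sharp}
Let $k$ be an infinite field, and put
$$
R=k[[t^3,t^4,t^5]][x]/(x^2).
$$
This is a complete Cohen-Macaulay local ring of dimension one which is not Gorenstein.
The module $R/(x)$ is totally reflexive and is nonfree at both primes, so $W_R(R)=\Spec R$.
We show that $|\ind\G(R)|=|k|$.

A totally reflexive module $Z$ embeds in $Z'=Z[t^{-3}]$, which is a finitely generated module over $k((t))[x]/(x^2)$.
There are countably many possibilities for $Z'$.
For each of them, fix a finitely generated $R$-submodule $Z_0$ with $Z_0[t^{-3}]=Z'$.
Then $t^{3n}Z_0\subseteq Z\subseteq t^{-3n}Z_0$ for some $n$, and the finite-dimensional vector space $t^{-3n}Z_0/t^{3n}Z_0$ has at most $|k|$ subspaces.
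Thus $|\ind\G(R)|\le|k|$, and Theorem \ref{main} gives equality.

So the lower bound in Theorem \ref{main} is attained.
For $k=\mathbb Q$ we also see that completeness cannot replace the uncountability of $k$ in Corollary \ref{ctbl}(1), and that $\m$ must be excluded in Corollary \ref{ctbl}(2).
\end{ex}

\begin{ex}
Mifune and Tanigawa \cite[Theorem 3.2]{MT} deduce Theorem \ref{fin} from a more general fact: a resolving subcategory with finitely many indecomposable modules, not all free, equals $\CM(R)$.
The countable version of this statement is false, as the familiar representation theory of the Klein four group shows.

Let $k$ be an uncountable algebraically closed field of characteristic two, and let $R=k[x,y]/(x^2,y^2)$.
Let $\X$ consist of the modules in $\fmod R$ that are free over the subring $k[x+cy]$ for every $c\in k$.
This is a resolving subcategory, and it does not contain $k$.
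A nonfree indecomposable module $Z$ is killed by $\m^2$, so it is determined by the indecomposable pencil $x,y:Z/\m Z\to\m Z$.
It belongs to $\X$ if and only if $x+cy:Z/\m Z\to\m Z$ is bijective for all $c$, that is, if and only if this pencil is isomorphic to some $\PP(J_m(0))$.
Thus $\ind\X$ is countably infinite, although $\X\ne\CM(R)$.

We do not know whether a local ring with uncountable residue field must be Cohen-Macaulay as soon as it has a resolving subcategory with countably many indecomposable modules, not all free.
\end{ex}

\end{document}
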